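\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\hM}{\widehat M}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title[Helicity and linking: a short proof]
{A short proof of the periodic orbit formula for the helicity of an Anosov flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coles and Sharp proved that the helicity of a null-homologous volume-preserving
Anosov flow on a closed $3$-manifold is a limit of weighted averages of linking
numbers of periodic orbits. We give a short proof of this theorem and of its
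version for arbitrary H\"older weights. Equidistribution of the null-homologous
orbits is deduced from shadowing and Jensen's inequality, without analytic
continuation of zeta functions. The singular linking kernel is handled by
integrating it along the flow, which makes it bounded.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a formula of Coles and Sharp \cite{CS}, which
expresses the helicity of an Anosov vector field through the linking of its
periodic orbits. We give a short proof that uses only shadowing, the basic
properties of equilibrium states and Hodge theory.

Let $M$ be a closed connected oriented Riemannian $3$-manifold. Let $\Omega$ be
a volume form of total mass one, with associated measure $m$, and let $X$ be a
smooth vector field whose flow $X^t$ preserves $\Omega$. One calls $X$
\emph{null-homologous} if $i_X\Omega=d\alpha$ for some $1$-form $\alpha$. The
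\emph{helicity}
\[
\mathcal H(X)=\int_M\alpha\wedge d\alpha
\]
is then the same for every such $\alpha$. On a real homology sphere, Arnold
\cite{arnold} and Vogel \cite{vogel} identified it with the mean asymptotic
linking number of pairs of trajectories.

Suppose now that the flow is Anosov. Write $\PP$ for the set of prime periodic
orbits, $\ell(\gamma)$ for the least period of $\gamma\in\PP$, and $\PP(0)$ for
the set of orbits whose class in $H_1(M,\R)$ vanishes. Put
\[
\PP_T=\{\gamma\in\PP: T-1<\ell(\gamma)\le T\},\qquad
\PP_T(0)=\PP_T\cap\PP(0).
\]
As in \cite{CS}, linking numbers are defined by
$\lk(\gamma,\gamma')=\int_{\gamma\times\gamma'}L$, where $L$ is the linking form
of Kotschick and Vogel \cite{KoV}, recalled in Section~\ref{sec:link}. For
disjoint null-homologous knots this is the topological linking number. Given
$\varphi:M\to\R$, let $\int_\gamma\varphi$ be its integral with respect to time
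over one period of $\gamma$, and set
\[
\mathscr L_\varphi(T)=
\frac{\displaystyle\sum_{\gamma\in\PP_T(0),\,\gamma'\in\PP_{T+1}}
\frac{\lk(\gamma,\gamma')}{\ell(\gamma)\ell(\gamma')}\,
e^{\int_\gamma\varphi+\int_{\gamma'}\varphi}}
{\displaystyle\sum_{\gamma\in\PP_T(0),\,\gamma'\in\PP_{T+1}}
e^{\int_\gamma\varphi+\int_{\gamma'}\varphi}}.
\]
The weight that produces the helicity is
$\varphi^u(x)=-\frac{d}{dt}\big|_{t=0}\log|\det(DX^t|E^u_x)|$, where $E^u$ is
the unstable bundle.

\begin{theorem}[Coles and Sharp {\cite[Theorem 1.1]{CS}}]\label{thm:main}
If $X^t$ is a null-homologous volume-preserving Anosov flow on a closed oriented
$3$-manifold, then
\[
\lim_{T\to\infty}\mathscr L_{\varphi^u}(T)=\mathcal H(X).
\]
\end{theorem}

We also prove the more general statement from which this is derived in
\cite{CS}. A flow is \emph{homologically full} if each class in $H_1(M,\Z)$
contains a periodic orbit. Let $\Lambda(x,y)=L(x,y)(X(x),X(y))$. Winding cycles
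and the equilibrium state $\mu_\varphi$ are defined in Section~\ref{sec:anosov}.

\begin{theorem}[Coles and Sharp {\cite[Theorem 8.2]{CS}}]\label{thm:general}
Let $X^t$ be a homologically full transitive Anosov flow on a closed oriented
$3$-manifold, and let $\varphi$ be H\"older continuous. Among the invariant
probability measures $\nu$ with zero winding cycle, exactly one maximises
$h(\nu)+\int\varphi\,d\nu$. Denoting it by $\mu_\varphi^*$, we have
\[
\lim_{T\to\infty}\mathscr L_\varphi(T)
=\int\Lambda\,d(\mu_\varphi^*\times\mu_\varphi).
\]
\end{theorem}

The proof in \cite{CS} has two parts, and we replace both. The first part is the
equidistribution of weighted null-homologous orbits. There it is deduced, through
large deviations, from an asymptotic counting formula. That formula comes from
the analytic continuation of twisted zeta functions, following Babillot and
Ledrappier \cite{BL}. We need only a lower bound for the exponential growth rate
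of the count, and we get it by closing up typical orbit segments on the homology
cover.

The second part deals with the singularity of $\Lambda$ on the diagonal.
Following Contreras \cite{contreras}, it is controlled in \cite{CS} by Gibbs
estimates for the periodic orbit measures, a bound on local dimension, a dyadic
decomposition and expansivity. We use instead that the integral of $|\Lambda|$
along an orbit segment of unit length is bounded, for any nowhere vanishing vector
field. Weak$^*$ convergence of the measures is then enough. In particular, both
orbits may be taken to be null-homologous (Remark~\ref{rem:both}).

Several of the ideas have appeared before. For vector fields on domains in $\R^3$,
Komendarczyk and Voli\'c \cite{KmV} bounded short time averages of the Gauss
integrand and its generalisations, and Coles \cite{coles} applied their estimate
to the writhe of periodic orbits. Lemma~\ref{lem:bounded} is a Riemannian version
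of that bound. Ghys \cite{ghys} proposed a linking pairing on invariant measures.
For transitive Anosov flows, Marty \cite{marty1} constructed such a pairing on
null-homologous measures and proved it continuous. Gogolev and Rodriguez Hertz
\cite{GRH} showed that homologically full flows are transitive on the homology
cover, and remarked that mixing should follow with more care. They rely on Sharp's
criterion for homological fullness \cite{sharp}, of which Marty \cite{marty2} has
given an elementary proof. Our Lemma~\ref{lem:periods} is a circle-valued form of
the Liv\v sic argument in \cite{GRH}. Lemma~\ref{lem:loop} uses the Euler circuit
criterion for closed paths in periodic graphs (see \cite{KS}). The passage from
growth rates to equidistribution by convexity is standard (compare \cite{kifer}).
All of these steps are proved below, and no result of \cite{CS} is assumed.

The paper is arranged as follows. Section~\ref{sec:anosov} lists the classical
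facts about Anosov flows that we quote. In Section~\ref{sec:cover} we prove that
the flow is mixing on the homology cover, and in Section~\ref{sec:equi} we deduce
equidistribution. Section~\ref{sec:link} treats the linking form. The two theorems
are proved in Section~\ref{sec:proof}.

\section{Anosov flows and equilibrium states}\label{sec:anosov}

In Sections \ref{sec:anosov}--\ref{sec:equi}, $X^t$ is a transitive Anosov flow on
a closed connected manifold $M$ of any dimension. We scale the distance $d$ so
that $d(x,X^tx)\le|t|$. We write $B(x,\epsilon)$ for an open ball and
\[
B(x,\epsilon,t)=\{y: d(X^sx,X^sy)<\epsilon\text{ for }0\le s\le t\}
\]
for a Bowen ball. A \emph{$\delta$-chain from $x$ to $y$} is a sequence of orbit
segments $(x_i,t_i)$, $1\le i\le n$, with initial points $x_i$ and lengths $t_i$,
for which the distances $d(x,x_1)$, $d(X^{t_i}x_i,x_{i+1})$ and
$d(X^{t_n}x_n,y)$ are all less than $\delta$. We use the shadowing and closing
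lemmas in the following form.

\begin{theorem}[{\cite[\S2]{bowen}}; see also \cite{FH}]\label{thm:shadow}
For every $\epsilon>0$ there are $\delta>0$ and $\tau\ge1$ with the following
property. Given a $\delta$-chain $(x_i,t_i)_{i=1}^n$ from $x$ to $y$ with all
$t_i\ge\tau$, there are $z\in B(x,\epsilon)\cap B(x_1,\epsilon,t_1)$ and $t>0$
such that
\[
X^tz\in B(y,\epsilon),\qquad \Big|t-\sum_i t_i\Big|<n\epsilon.
\]
If $x=y$, one can also arrange that $X^tz=z$.
\end{theorem}

The orbit of $z$ stays close to the whole chain. By lifting, the theorem therefore
holds on any covering space of $M$.

For a continuous function $\psi$, the \emph{pressure} $P(\psi)$ is the supremum of
$h(\nu)+\int\psi\,d\nu$ over invariant probability measures $\nu$, where $h$
denotes entropy. A measure attaining the supremum is an \emph{equilibrium state}.

\begin{theorem}[\cite{BR,franco,PP}; see also \cite{FH}]\label{thm:thermo}
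Let $\psi$ and $f$ be H\"older continuous.
\begin{enumerate}
\item[(i)] There is a unique equilibrium state $\mu_\psi$. It is ergodic and has
full support and positive entropy.
\item[(ii)] For each small $\epsilon>0$ there is $K$ such that, for all $x$ and
$t\ge0$,
\[
\mu_\psi(B(x,\epsilon,t))\le K\exp\Big(\int_0^t\psi(X^sx)\,ds-tP(\psi)\Big).
\]
\item[(iii)] $\frac{d}{ds}\big|_{s=0}P(\psi+sf)=\int f\,d\mu_\psi$.
\item[(iv)] If $P(\psi)<0$, then $\sum_{\gamma\in\PP}e^{\int_\gamma\psi}<\infty$.
\end{enumerate}
Moreover, an Anosov flow preserving a smooth probability volume $m$ is transitive,
$\varphi^u$ is H\"older continuous, and $m=\mu_{\varphi^u}$.
\end{theorem}

For $\mu_\psi=m$, statement (ii) is the volume lemma of Bowen and Ruelle.

Finally, the \emph{winding cycle} of an invariant probability measure $\nu$ is the
class $\Phi_\nu\in H_1(M,\R)$ whose pairing with a closed $1$-form $\omega$ is
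$\int\omega(X)\,d\nu$. We write $\mu_\gamma$ for the invariant probability measure
on $\gamma\in\PP$, so that $\Phi_{\mu_\gamma}=[\gamma]/\ell(\gamma)$.

\section{Mixing on the homology cover}\label{sec:cover}

In this section and the next we assume that
\begin{equation}\label{eq:hyp}
\text{some fully supported invariant probability measure $\mu$ has $\Phi_\mu=0$.}
\end{equation}
Let $\hM\to M$ be the connected cover with deck group
$\Gamma=H_1(M,\Z)/\mathrm{Tor}\cong\Z^b$. We lift the metric and the flow without
changing notation. Periodic orbits in $\hM$ project to orbits in $\PP(0)$. If
$F:\hM\to\R^b$ is smooth and \emph{equivariant}, meaning that $F(gx)=F(x)+g$ for
$g\in\Gamma$, then the components of $dF$ descend to closed $1$-forms on $M$.

The purpose of the section is to prove the following.

\begin{proposition}\label{prop:mix}
For every $\epsilon>0$ there is $C$ such that, for all $x,y\in\hM$ and all
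$T\ge C(1+d(x,y))$, some orbit segment of length $T$ goes from $B(x,\epsilon)$ to
$B(y,\epsilon)$.
\end{proposition}

The first lemma is the only place in the proof where \eqref{eq:hyp} is used.

\begin{lemma}\label{lem:loop}
For all $\delta,\tau>0$ there is $N$ such that every $x\in\hM$ is joined to itself
by a $\delta$-chain of $N$ segments of length $\tau$.
\end{lemma}

\begin{proof}
By lifting a fine partition of unity on $M$, choose non-zero smooth functions
$\chi_1,\dots,\chi_n\ge0$ on $\hM$, with supports of diameter less than $\delta$,
whose translates $\chi_{i,g}=\chi_i\circ g^{-1}$ sum to $1$. Let $\hat\mu$ be the
lift of $\mu$ and put
\[
w(i,j,g)=\int\chi_i\cdot(\chi_{j,g}\circ X^\tau)\,d\hat\mu .
\]
Form a finite directed graph on $\{1,\dots,n\}$, with an edge from $i$ to $j$
labelled $g$ whenever $w(i,j,g)>0$. Since $\mu$ has full support, this happens
exactly when $X^\tau$ maps some point of $\{\chi_i>0\}$ into $\{\chi_{j,g}>0\}$.
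If the images in $M$ of $\{\chi_i>0\}$ and $\{\chi_j>0\}$ meet, then $i$ and $j$
have edges to a common vertex. As $M$ is connected, so is the underlying graph.

We claim that
\begin{equation}\label{eq:balance}
\sum_{j,g}w(i,j,g)=\sum_{j,g}w(j,i,g)\quad(1\le i\le n),
\qquad \sum_{i,j,g}w(i,j,g)\,g=0.
\end{equation}
Both sides of the first equation equal $\int\chi_i\,d\hat\mu$, because $\hat\mu$
is invariant under $\Gamma$ and the flow. For the second, let $\chi=\sum_i\chi_i$
and consider the equivariant map $F=\sum_g(\chi\circ g^{-1})\,g$. We have
$\int\chi F\,d\hat\mu=0$, since $\int\chi\cdot(\chi\circ g^{-1})\,d\hat\mu$ is an
even function of $g$. Hence
\[
\sum_{i,j,g}w(i,j,g)\,g=\int_{\hM}\chi\cdot(F\circ X^\tau-F)\,d\hat\mu
=\tau\int_M dF(X)\,d\mu=0 .
\]

Now \eqref{eq:balance} is a homogeneous linear system in the edge weights, with
integer coefficients and a positive solution. So it has a solution in positive
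integers. By Euler's theorem, some closed path traverses each edge as many times
as this solution prescribes. The path visits every vertex and its labels sum to
zero. Let $N$ be its length.

Given $x$, choose $(i,g)$ with $\chi_{i,g}(x)>0$ and follow the path from $i$. Let
$i_k$ be the vertex reached after $k$ steps, and let $g_k$ be $g$ plus the sum of
the first $k$ labels. For $1\le k\le N$ there is a point $x_k$ with
$\chi_{i_{k-1},g_{k-1}}(x_k)>0$ and $\chi_{i_k,g_k}(X^\tau x_k)>0$. Since
$(i_N,g_N)=(i,g)$, the segments $(x_k,\tau)$ form the required chain.
\end{proof}

\begin{lemma}\label{lem:trans}
For all $\epsilon,\tau_0>0$ there is $C$ such that, for all $x,y\in\hM$, some
orbit segment with length in $[\tau_0,\,C(1+d(x,y))]$ goes from $B(x,\epsilon)$ to
$B(y,\epsilon)$.
\end{lemma}

\begin{proof}
We may suppose that $\epsilon<1$. Take $\delta$ and $\tau\ge\tau_0+1$ as in
Theorem~\ref{thm:shadow}, and $N$ as in Lemma~\ref{lem:loop} for $\delta/3$ and
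$\tau$. Choose points $x=p_0,\dots,p_k=y$ with $d(p_j,p_{j+1})<\delta/3$ and
$k\le1+3d(x,y)/\delta$. Concatenating the closed chains at $p_0,\dots,p_k$ gives a
$\delta$-chain from $x$ to $y$ with $(k+1)N$ segments. It is shadowed by an orbit
segment whose length lies between $\tau-1$ and $(k+1)N(\tau+1)$.
\end{proof}

To prescribe the length of the segment, we need one more lemma.

\begin{lemma}\label{lem:periods}
The periods of the periodic orbits in $\hM$ are not contained in a discrete
subgroup of $\R$.
\end{lemma}

\begin{proof}
Periodic orbits exist in $\hM$, by Lemma~\ref{lem:loop} and
Theorem~\ref{thm:shadow}. Suppose that all their periods lie in $c\Z$, with $c>0$.
By Lemma~\ref{lem:trans} and Baire's theorem, the orbit of some $x_0$ enters every
non-empty open subset of $\hM$ at arbitrarily large times. Define
$u(X^tx_0)=t\bmod c$ for $t\ge0$.

Given $\epsilon$, take $\delta$ as in Theorem~\ref{thm:shadow}. If
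$d(X^sx_0,X^tx_0)<\delta$, choose a large $r$ with $X^rx_0$ within $\delta$ of
both points. Closing up the two segments that end at time $r$ shows that $r-s$ and
$r-t$ lie within $\epsilon$ of $c\Z$. So $t-s$ lies within $2\epsilon$ of $c\Z$.
Thus $u$ is uniformly continuous, and it extends to a continuous map
$u:\hM\to\R/c\Z$ with $u\circ X^t=u+t$.

For $g\in\Gamma$, the function $u\circ g-u$ is continuous and invariant under the
flow, so it is constant. Given a loop in $M$, lift it to a path in $\hM$ and take
the increment along this path of a continuous real-valued lift of $u$. The result
does not depend on the lifts, and it defines a homomorphism $\pi_1(M)\to\R$. Any
such homomorphism vanishes on loops that are trivial in $H_1(M,\R)$. But the
projection of a periodic orbit in $\hM$ is such a loop, and the increment along it
is its period. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mix}]
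Take $\delta$ and $\tau$ as in Theorem~\ref{thm:shadow}, and fix a periodic point
$p\in\hM$ with period $\ell_p$. By Lemma~\ref{lem:periods}, there is a periodic
point $q\in\hM$ for which $\ell_q/\ell_p$ is irrational or has denominator greater
than $\ell_p/\epsilon$. In either case there is $t_0$ such that every $t\ge t_0$
is within $\epsilon$ of a number $k\ell_p+l\ell_q$, with $k,l$ integers and
$k\ell_p,\,l\ell_q\ge\tau$.

Given $x$ and $y$, move $p$ and $q$ by deck transformations to within
$\operatorname{diam}M$ of $x$. Lemma~\ref{lem:trans} gives segments of length at
least $\tau$ from $B(x,\delta)$ to $B(p,\delta)$, from $B(p,\delta)$ to
$B(q,\delta)$, and from $B(q,\delta)$ to $B(y,\delta)$. Their total length $t^*$
is at most $C'(1+d(x,y))$, with $C'$ independent of $x$ and $y$.

If $T\ge t^*+t_0$, insert suitable segments $(p,k\ell_p)$ and $(q,l\ell_q)$
between them. This gives a $\delta$-chain from $x$ to $y$ with five segments and
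total length within $\epsilon$ of $T$. Shadowing yields $z\in B(x,\epsilon)$ and
$t$ with $X^tz\in B(y,\epsilon)$ and $|t-T|<6\epsilon$. So
$X^Tz\in B(y,7\epsilon)$, which suffices since $\epsilon$ is arbitrary.
\end{proof}

\section{Equidistribution of periodic orbits}\label{sec:equi}

Let $\psi$ be H\"older continuous. We treat two cases together:
\[
\text{(a) }\ \QQ=\PP(0)\text{ and }\Phi_{\mu_\psi}=0;
\qquad\qquad\text{(b) }\ \QQ=\PP .
\]
Put $\QQ_T=\QQ\cap\PP_T$ and $Z_T=\sum_{\gamma\in\QQ_T}e^{\int_\gamma\psi}$.

\begin{proposition}\label{prop:growth}
In both cases, $\liminf_{T\to\infty}T^{-1}\log Z_T\ge P(\psi)$.
\end{proposition}

\begin{proof}
Adding a constant to $\psi$, we may assume that $P(\psi)=0$. Let
\[
\mathcal I_T=\{(\gamma,k): \gamma\in\QQ,\ k\ge1,\ T-1<k\ell(\gamma)\le T\}.
\]

We first show that the pairs with $k\ge2$ are negligible. With
$\nu=\mu_{2\psi}$, we have
\[
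P(2\psi)=2\Big(h(\nu)+\int\psi\,d\nu\Big)-h(\nu)\le-h(\nu)<0.
\]
Choose $c>0$ with $P(2\psi+2c)<0$ and put $a_\gamma=e^{\int_\gamma(\psi+c)}$.
Then $a_\gamma<1$ by the definition of pressure, and
$\sum_\gamma a_\gamma^2<\infty$ by Theorem~\ref{thm:thermo}(iv). Hence
$\sum_\gamma\sum_{k\ge2}a_\gamma^k<\infty$, and so
\begin{equation}\label{eq:iterates}
\sum_{(\gamma,k)\in\mathcal I_T}e^{k\int_\gamma\psi}=Z_T+O(e^{-cT}).
\end{equation}

Next we close up typical orbit segments. Fix $\epsilon<1/4$ so small that
Theorem~\ref{thm:thermo}(ii) holds at radius $2\epsilon$, and take $\delta$ as in
Theorem~\ref{thm:shadow}. Fix $\eta\in(0,1)$ with $\eta\|\psi\|_\infty<c$, and
write $t=(1-\eta)T$. Let $A_T\subset M$ be the union of the balls
$B(z,\epsilon,t)$ over all $z\in\gamma$ and $(\gamma,k)\in\mathcal I_T$. We claim
that $\mu_\psi(A_T)\to1$.

In case (a), fix a smooth equivariant $F:\hM\to\R^b$. Since $\Gamma$ acts
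cocompactly, $d(x,y)=O(1+|F(x)-F(y)|)$ on $\hM$. The ergodic theorem, applied to
$dF(X)$, therefore gives $d(\hat x,X^t\hat x)=o(t)$ for the lifts $\hat x$ of
$\mu_\psi$-almost every $x$. For such $x$ and all large $T$,
Proposition~\ref{prop:mix} provides a segment of length $\eta T-\frac12$ from
$B(X^t\hat x,\delta)$ to $B(\hat x,\delta)$. Appending it to $(\hat x,t)$ gives a
$\delta$-chain from $\hat x$ to itself, with two segments and total length
$T-\frac12$. By Theorem~\ref{thm:shadow}, $B(\hat x,\epsilon,t)$ contains a
periodic point with a period in $(T-1,T)$. Projecting to $M$ shows that $x\in A_T$
for all large $T$, which proves the claim.

In case (b), any two points of $M$ have lifts at distance at most
$\operatorname{diam}M$. So Proposition~\ref{prop:mix} provides the returning
segment in $M$ for every $x$, and we close up in $M$ in the same way.

It remains to bound $\mu_\psi(A_T)$ from above, for large $T$. Given
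$(\gamma,k)\in\mathcal I_T$, choose at most $2T/\epsilon$ points $z'\in\gamma$,
spaced at most $\epsilon$ apart in time. The balls $B(z',2\epsilon,t)$ cover all
the balls $B(z,\epsilon,t)$ with $z\in\gamma$. Since $|k\ell(\gamma)-t|\le\eta T$,
each has measure at most $K\exp(k\int_\gamma\psi+\eta T\|\psi\|_\infty)$. By
\eqref{eq:iterates},
\[
\mu_\psi(A_T)\le\frac{2KT}{\epsilon}\,e^{\eta T\|\psi\|_\infty}
\big(Z_T+O(e^{-cT})\big).
\]
As $\eta\|\psi\|_\infty<c$, the claim gives
$\liminf T^{-1}\log Z_T\ge-\eta\|\psi\|_\infty$. Now let $\eta\to0$.
\end{proof}

In particular, $\QQ_T$ is non-empty for all large $T$.

\begin{theorem}\label{thm:equi}
In both cases, the measures
$\nu_T=Z_T^{-1}\sum_{\gamma\in\QQ_T}e^{\int_\gamma\psi}\mu_\gamma$ converge
weak$^*$ to $\mu_\psi$ as $T\to\infty$.
\end{theorem}

\begin{proof}
Let $f$ be H\"older continuous. By Jensen's inequality,
\[
\exp\Big(T\int f\,d\nu_T\Big)
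\le\frac1{Z_T}\sum_{\gamma\in\QQ_T}e^{\int_\gamma\psi+T\int f\,d\mu_\gamma}
\le\frac{e^{\|f\|_\infty}}{Z_T}\sum_{\gamma\in\PP_T}e^{\int_\gamma(\psi+f)}.
\]
By Theorem~\ref{thm:thermo}(iv), the last sum is $O(e^{\kappa T})$ for every
$\kappa>P(\psi+f)$. Proposition~\ref{prop:growth} then gives
\[
\limsup_{T\to\infty}\int f\,d\nu_T\le P(\psi+f)-P(\psi).
\]
Replace $f$ by $\pm sf$, divide by $s>0$ and let $s\to0$. By
Theorem~\ref{thm:thermo}(iii), $\int f\,d\nu_T\to\int f\,d\mu_\psi$. This
suffices, since H\"older functions are dense in $C(M)$.
\end{proof}

\section{Linking numbers and helicity}\label{sec:link}

In this section $M$ is a closed oriented Riemannian $3$-manifold, and $X$ is any
smooth nowhere vanishing vector field on $M$.

\subsection{The linking form}
Let $\Delta$ be the Hodge Laplacian, $H$ the projection onto harmonic forms and
$G$ the Green operator. Thus $G\Delta=\Delta G=I-H$, and $G$ is self-adjoint and
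commutes with $d$ \cite{derham}. The Kotschick--Vogel form is
$L(x,y)=*_yd_yG(x,y)$, where $G(x,y)$ is the kernel of $G$ on $1$-forms.
Equivalently, for $v\in T_xM$ and $w\in T_yM$,
\[
L(x,y)(v,w)=(*dG\delta_v)_y(w),
\]
where $\delta_v$ is the distributional $1$-form with
$\langle\delta_v,\omega\rangle=\omega_x(v)$. The operator $*dG$ is
pseudodifferential of order $-1$. So its kernel $L$ is smooth off the diagonal and
is $O(d(x,y)^{-2})$ (see \cite[Chapter 7]{taylor}). We set $\Lambda=0$ on the
diagonal.

Fix $r_0<1/2$ smaller than half the injectivity radius. The next lemma is the
classical fact that $L$ is close to the Gauss kernel. We include the proof because
the size of the error matters.

\begin{lemma}\label{lem:gauss}
Let $z$ be the position of $y$ in oriented normal coordinates centred at $x$.
Uniformly in $x$, for $0<|z|\le r_0$ and bounded $v,w$,
\[
L(x,y)(v,w)=\frac{v\cdot(z\times w)}{4\pi|z|^3}+O\Big(\log\frac1{|z|}\Big).
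\]
\end{lemma}

\begin{proof}
Let $\theta$ be the $1$-form $(4\pi|z|)^{-1}\,v\cdot dz$, cut off smoothly between
$|z|=r_0$ and $|z|=2r_0$. In normal coordinates the metric is Euclidean up to
$O(|z|^2)$ and the Christoffel symbols are $O(|z|)$. Hence $\Delta$ differs from
$-\sum_i\partial_i^2$ by an operator whose coefficients of order $2$, $1$ and $0$
are $O(|z|^2)$, $O(|z|)$ and $O(1)$. It follows that $\Delta\theta=\delta_v+\rho$,
where $\rho=O(|z|^{-1})$. Applying $*dG$ gives
\[
*dG\delta_v=*d\theta-*dG\rho .
\]
The Euclidean curl of $v/|z|$ is $v\times z/|z|^3$, so $(*d\theta)(w)$ is the
stated main term up to $O(1)$. The last term is bounded at $y$ by a constant times
\[
\int_M d(y,y')^{-2}\,d(x,y')^{-1}\,d\mathrm{vol}(y')=O\Big(\log\frac1{|z|}\Big).
\]
Indeed, the balls of radius $|z|/2$ about $x$ and $y$ contribute $O(1)$, and
outside them the integrand is $O(d(x,y')^{-3})$.
\end{proof}

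\subsection{Averaging along the flow}
The next lemma reflects the fact that a short, nearly straight arc subtends a
bounded angle at every point.

\begin{lemma}\label{lem:bounded}
The integrals $\int_0^1|\Lambda(x,X^sy)|\,ds$ are bounded uniformly in
$x,y\in M$.
\end{lemma}

\begin{proof}
It is enough to treat orbit segments of a small fixed length $s_0$ that meet
$B(x,r_0/2)$. Write such a segment as $z(s)$ in normal coordinates at $x$. If
$s_0$ is small then, uniformly, $|z(s)|\le r_0$, the derivatives $\dot z$ and
$\ddot z$ are bounded, and $|z(s)-z(s')|\ge c|s-s'|$ for some $c>0$. Shift time so
that $|z(s)|$ takes its minimum value $a$ at $s=0$. Then
\[
|z(s)|\ge\max(a,\,c|s|/2).
\]
Taylor's formula gives $z(s)=z(0)+s\dot z(s)+O(s^2)$, so that
\[
|z\times\dot z|=O(a+s^2).
\]
Finally, let $v=X(x)$. Since $\dot z$ is the value of $X$ at $z$, we have
$v-\dot z=O(|z|)$, and therefore
\[
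v\cdot(z\times\dot z)=(v-\dot z)\cdot(z\times\dot z)=O\big(|z|\,(a+s^2)\big).
\]
By Lemma~\ref{lem:gauss}, for $s\ne0$,
\[
|\Lambda(x,z(s))|=O\Big(\frac{a}{a^2+s^2}+1+\big|\log|s|\big|\Big).
\]
The first term has integral at most $\pi$, and the others are integrable on
$[-s_0,s_0]$.
\end{proof}

\begin{proposition}\label{prop:cont}
The function $\Lambda$ is integrable with respect to the product of any two
invariant probability measures. Suppose that $\mu_n\to\mu$ and $\nu_n\to\nu$ are
weak$^*$ convergent sequences of such measures, and that every orbit has
$\nu$-measure zero. Then
\[
\int\Lambda\,d(\mu_n\times\nu_n)\to\int\Lambda\,d(\mu\times\nu).
\]
\end{proposition}

\begin{proof}
Put $\overline\Lambda(x,y)=\int_0^1\Lambda(x,X^sy)\,ds$. By
Lemma~\ref{lem:bounded}, invariance and the Fubini--Tonelli theorem, $\Lambda$ is
integrable for each such product and has the same integral as $\overline\Lambda$.
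The function $\overline\Lambda$ is bounded, and it is continuous outside the
closed set $\{(x,y): y\in X^{[-1,0]}x\}$. By hypothesis, this set has
$(\mu\times\nu)$-measure zero. Since $\mu_n\times\nu_n\to\mu\times\nu$, the
portmanteau theorem gives the result.
\end{proof}

\subsection{Helicity}
The last ingredient is the Biot--Savart formula for helicity
\cite{arnold,vogel,KoV}.

\begin{lemma}\label{lem:helicity}
If $i_X\Omega=d\alpha$, then $\int\Lambda\,d(m\times m)=\mathcal H(X)$.
\end{lemma}

\begin{proof}
Every $1$-form $\lambda$ satisfies
$\lambda(X)\,\Omega=\lambda\wedge i_X\Omega=d\alpha\wedge\lambda$. Take
$\lambda=*dG\delta_v$ with $v=X(x)$. This gives
\[
\int\Lambda(x,y)\,dm(y)=\langle d\alpha,dG\delta_v\rangle=\alpha'_x(X(x)),
\qquad\text{where }\alpha'=Gd^*d\alpha .
\]
Now $d\alpha'=G\Delta\,d\alpha=d\alpha$, so $\alpha'$ is another primitive of
$i_X\Omega$. Hence
$\int\alpha'(X)\,dm=\int_M\alpha'\wedge d\alpha'=\mathcal H(X)$.
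\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}
\label{sec:proof}

Let $\nu^0_{\varphi,T}$ and $\nu_{\varphi,T}$ be the averages of the measures
$\mu_\gamma$, with weights $e^{\int_\gamma\varphi}$, over $\PP_T(0)$ and $\PP_T$
respectively. By the definition of $\lk$,
\begin{equation}\label{eq:L}
\mathscr L_\varphi(T)=\int\Lambda\,d(\nu^0_{\varphi,T}\times\nu_{\varphi,T+1}).
\end{equation}
The equilibrium state of a H\"older function gives measure zero to every orbit.
Indeed, an orbit of positive measure would be periodic, and by ergodicity it would
be the whole support. So Proposition~\ref{prop:cont} applies to the limits below.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a closed $1$-form $\omega$, Stokes' theorem gives
$\int\omega(X)\,dm=\int_M\omega\wedge d\alpha=0$. Thus $m=\mu_{\varphi^u}$ has
zero winding cycle, and \eqref{eq:hyp} holds. By Theorem~\ref{thm:equi}, both
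$\nu^0_{\varphi^u,T}$ and $\nu_{\varphi^u,T+1}$ converge to $m$. By \eqref{eq:L},
Proposition~\ref{prop:cont} and Lemma~\ref{lem:helicity},
\[
\lim_{T\to\infty}\mathscr L_{\varphi^u}(T)=\int\Lambda\,d(m\times m)
=\mathcal H(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
As in \cite{sharp,CS}, consider the continuous function
$\beta(\omega)=P(\varphi+\omega(X))$ on the finite-dimensional space of harmonic
$1$-forms. For every $\gamma\in\PP$,
\[
\beta(\omega)\ge\frac{\langle[\gamma],[\omega]\rangle}{\ell(\gamma)}
-\|\varphi\|_\infty .
\]
Choose orbits representing the elements of a basis of $\Gamma$ and their
negatives. We see that $\beta(\omega)\to\infty$ as $\omega\to\infty$, so $\beta$
has a minimum at some $\xi$. Put $\psi=\varphi+\xi(X)$. By
Theorem~\ref{thm:thermo}(iii), $\Phi_{\mu_\psi}=0$. In particular, \eqref{eq:hyp}
holds.

The functions $\varphi$ and $\psi$ have the same integral against every measure
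with zero winding cycle. Hence $\mu_\psi$ is the unique maximiser $\mu_\varphi^*$
in the statement, and $\nu^0_{\varphi,T}=\nu^0_{\psi,T}$. By
Theorem~\ref{thm:equi}, $\nu^0_{\varphi,T}\to\mu_\varphi^*$ and
$\nu_{\varphi,T+1}\to\mu_\varphi$. Now apply \eqref{eq:L} and
Proposition~\ref{prop:cont}.
\end{proof}

\begin{remark}\label{rem:both}
Coles and Sharp ask, at the end of \cite{CS}, whether $\PP_{T+1}$ can be replaced
by $\PP_{T+1}(0)$ in the definition of $\mathscr L_\varphi(T)$. The proofs above
apply unchanged, with $\nu^0_{\varphi,T+1}$ in place of $\nu_{\varphi,T+1}$. The
limit is again $\mathcal H(X)$ in Theorem~\ref{thm:main}, and it is
$\int\Lambda\,d(\mu_\varphi^*\times\mu_\varphi^*)$ in Theorem~\ref{thm:general}.
Only topological linking numbers occur in this version. The continuity theorem of
\cite{marty1}, combined with equidistribution, offers another route to the formula
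for $\mathcal H(X)$ in this case.
\end{remark}

\begin{remark}
Our argument does not give the precise asymptotic formula for the weighted number
of orbits in a homology class \cite[Theorem 6.1]{CS}. That result is of
independent interest, but the helicity formula does not need it.
\end{remark}

\end{document}
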